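# When Can Local Projections Be Improved? The Efficiency–Robustness Frontier in VARMA Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the shortest confidence interval for a horizon-$h$ impulse response that is valid over VARMA models with $n$ states. Unit roots of any multiplicity, moving-average unit roots and common factors are allowed, and $n$ and $h$ may grow with the sample size. The answer is an explicit function of $n^2/h$ and of the spectrum of the local projection (LP) error. One interval attains it throughout, by thresholding the eigenvalues of a Toeplitz matrix of LP estimates. Once the number of unknown extra states is large relative to $\sqrt h$, LP is exactly efficient, although the model is parametric. At a random walk, a single extra state prevents any valid interval from being systematically more than 10% shorter than LP. For stationary data and fixed $n$, in contrast, the LP interval can be shortened by a factor of order $\sqrt{h/\log h}$, and by no more.

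## 1. Introduction

Local projections (Jordà, 2005) deliver impulse response inference that withstands persistence, long horizons and misspecification. Their intervals are also wide. A basic question is how much of this width is needed for robustness.

Guo, Wang and Xu (2026; GWX hereafter) show that using further lags as instruments can remove much of it. At a random walk, their GMM estimator has asymptotic variance $2-1/h$, against $h$ for lag-augmented LP. Since economic models generically have VARMA reduced forms, they also prove validity when the VAR error is a VARMA process with vanishing coefficients. This leaves open what any method can achieve if it must be valid over the VARMA class itself.

This paper answers that question. Let $f_h$ be the suitably scaled spectral density of the LP error. Put $X=f_h(U)^{1/2}|Z|$, where $U$ is a uniform frequency and $Z$ is an independent standard normal variable. The LP variance is $\mathbb EX^2$. We show that, over models with $n$ states, $T$ times the optimal squared length is of the order of **the part of $\mathbb EX^2$ contributed by the largest fraction $n^2/h$ of the values of $X$**. The lower bound applies to every interval, at each Gaussian model with at least two spare states. The upper bound is attained by one interval that requires no knowledge of the roots.

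The resulting pattern reverses the one found for overidentified LP. Robust gains are large when the response has died out well before horizon $h$. They are at most a constant factor when it has not.

**Literature.** Montiel Olea and Plagborg-Møller (2021) establish uniform validity of LP over a class of persistent VARs. Xu (2026) proves that LP is semiparametrically efficient at a given horizon when the lag order diverges. For stationary data and fixed horizons, Montiel Olea, Plagborg-Møller, Qian and Wolf (2026) show that VAR intervals survive local MA($\infty$) misspecification only if they are as wide as LP intervals. The last two results concern infinite-dimensional models. Here the dimension is bounded, and the parameter space is nonconvex and singular at common factors (cf. Andrews and Cheng, 2012).

The elbow at $\sqrt h$ parallels the theory of linear functionals of sparse normal means (Cai and Low, 2004; Collier, Comminges and Tsybakov, 2017). Xie and Huang (2025) treat general loadings, using thresholding and a loading-dependent sparse prior, and our lower bound uses a prior of that kind. Their upper bounds do not apply here, because VARMA roots lie on no grid and may coalesce.

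Low-rank approximation of Hankel matrices is a classical denoising device (Cadzow, 1988; Gillard and Usevich, 2022). Juditsky and Nemirovski (2009) and Ostrovskii (2024) recover signals that obey an unknown recurrence, up to polynomial or logarithmic factors. We obtain the exact order for a single response, with the noise generated by the time series itself. Our LP step uses fitted innovations, as do Lusompa (2023) and Dufour and Wang (2024).

**Outline.** Section 2 describes the method and Section 3 works out the AR(1) case. Section 4 establishes uniform validity and Section 5 gives the optimality results. Proofs are in the appendices.

**Notation.** $\|\cdot\|$ is the Euclidean or Frobenius norm, $\|\cdot\|_{\rm op}$ is the spectral norm, and $\Phi$ is the standard normal distribution function. Integrals over frequencies use the measure $d\omega/2\pi$. The letters $c$ and $C$ denote positive constants. We fix $\alpha\in(0,1/2)$.

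## 2. Thresholded local projections

### 2.1. Model and target parameter

The $K$-dimensional data follow
$$
y_t=Fx_t+u_t,\qquad x_{t+1}=Ax_t+Bu_t,\qquad t=1,\dots,T, \tag{1}
$$
where $x_t\in\mathbb R^n$, the initial state $x_1$ is an unknown constant, and $\operatorname{Var}(u_t)=\Sigma$. Call $(A,B,F,x_1)$ *admissible* if $A$ and $A-BF$ have spectral radius at most one. We require neither minimality nor bounded coefficients.

This class contains every VARMA($p,q$) model with no autoregressive or moving-average zero inside the unit circle, with $n=K\max(p,q)$. An intercept costs one further state and a linear trend another.

Let $\Psi_0=I$ and $\Psi_j=FA^{j-1}B$. Let $\beta_j=\Psi_j'\nu_1$, where $\nu_1$ is the first unit vector. For a given unit vector $\nu$, the target is $\theta_h=\beta_h'\nu$. Define
$$
b_j=(\nu'\Sigma^{-1}\nu)^{1/2}\Sigma^{1/2}\beta_j,\qquad f_h(\omega)=\Big\|\sum_{j=0}^{h-1}b_je^{ij\omega}\Big\|^2,
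$$
$$
V_h^{\rm LP}=\sum_{j=0}^{h-1}\|b_j\|^2,\qquad M_h=\sup_\omega f_h(\omega)^{1/2}.
$$

### 2.2. Local projections on fitted innovations

Choose admissible parameters whose sum of squared residuals is within one of the infimum. Tildes mark quantities computed from this fit. With $H=2h-1$ and $T_1=T-H$, set
$$
\tilde R_j=\sum_{t=1}^{T_1}\tilde u_{t+j}\tilde u_t',\qquad \tilde\Sigma=\tilde R_0/T_1,\qquad
\hat\theta_j=\sum_{l=0}^j\tilde\beta_{j-l}'\tilde R_l\tilde R_0^{-1}\nu,\qquad j\le H.
$$
Thus $\hat\theta_j$ comes from regressing $y_{1,t+j}$, net of its fitted forecast made at $t-1$, on $\tilde u_t$. The LP interval is
$$
{\rm CI}^{\rm LP}=\hat\theta_h\pm z_{1-\alpha/2}(\tilde V_h^{\rm LP}/T)^{1/2}.
$$
In a VAR, $V_h^{\rm LP}$ is the usual variance of lag-augmented LP.

### 2.3. Eigenvalue thresholding

For $x=(x_1,\dots,x_H)$, let $S(x)$ be the symmetric $h\times h$ Toeplitz matrix with entries $(x_{h+k-l}+x_{h-k+l})/2$. Then $x_h=h^{-1}\operatorname{tr}S(x)$. Let $\eta_\lambda(x)=\operatorname{sign}(x)(|x|-\lambda)_+$, acting on symmetric matrices through their eigenvalues.

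**Definition.** The thresholded LP estimator is $\hat\theta_h(\lambda)=h^{-1}\operatorname{tr}\eta_\lambda(S(\hat\theta))$.

At $\lambda=0$ this is LP. The following finite-sample inequality drives the method.

**Proposition 1.** *Let $E=S(\hat\theta-\theta)$. Under (1), for every $\lambda\ge0$,*
$$
\big|\hat\theta_h(\lambda)-\theta_h-h^{-1}\operatorname{tr}\eta_\lambda(E)\big|\le 2n\lambda/h .
$$

Up to a bias of $2n\lambda/h$, the estimator therefore behaves as though only the noise had been thresholded.

To choose $\lambda$, define $\Lambda_\delta(E)$ as the infimum of those $\lambda\in2^{\mathbb Z}$ for which
$$
\operatorname{tr}\eta_{\lambda'}(E+\delta I)\le n\lambda'\quad\text{and}\quad\operatorname{tr}\eta_{\lambda'}(E-\delta I)\ge-n\lambda'\qquad\text{for all }\lambda'\in2^{\mathbb Z},\ \lambda'\ge\lambda.
$$
Write $(b*\xi)_j=\sum_{l=1}^jb_{j-l}'\xi_l$. Draw independent $N(0,I_K)$ vectors $\xi_1^*,\dots,\xi_H^*$ and put
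$$
E^*=T^{-1/2}S(\tilde b*\xi^*),\qquad\tilde\delta=\frac{\tilde M_H\sqrt{h/T}}{n^2\log T}.
$$
Let $\hat\lambda$ be the $(1-\alpha)$-quantile of $\Lambda_{\tilde\delta}(E^*)$ given the data, and set
$$
{\rm CI}^{\rm TH}=\hat\theta_h(\hat\lambda)\pm3n\hat\lambda/h .
$$
The proposed interval ${\rm CI}^\star$ equals ${\rm CI}^{\rm LP}$ if $h\le4n^2$ and ${\rm CI}^{\rm TH}$ otherwise.

### 2.4. The frontier function

With $U$ uniform on $[0,2\pi)$ and $Z\sim N(0,1)$ independent of $U$, define
$$
V_h(p)=\sup\big\{\mathbb E[f_h(U)Z^2\,1_{\mathcal A}]:\ \mathbb P(\mathcal A)\le p\big\}. \tag{2}
$$
This is the integral over $[0,p]$ of the decreasing rearrangement of $f_h(U)Z^2$. It is therefore concave in $p$, vanishes at zero, and equals $V_h^{\rm LP}$ for $p\ge1$. Theorem 2 shows that the optimal length is of order $\{V_h(n^2/h)/T\}^{1/2}$.

## 3. Illustration with AR(1) data

Let $y_t=\rho y_{t-1}+u_t$ with $|\rho|\le1$. The quantity $\tau=\min\{h,(1-|\rho|)^{-1}\}$ measures how long a shock lasts within the horizon.

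**Proposition 2.** *Let $x=\min(1,n^2\tau/h)$. Up to absolute constants,*
$$
V_h^{\rm LP}\asymp\tau,\qquad V_h(n^2/h)\asymp\tau\,x\log(e/x).
$$
*Moreover, $V_h(p)/V_h^{\rm LP}\to1$ whenever $p\tau\to\infty$.*

Together with Section 5, this gives a phase transition. LP is exactly efficient if $n^2\tau/h\to\infty$, and its relative efficiency tends to zero if $n^2\tau/h\to0$.

**Table 1.** Order of $\sqrt T$ times interval length, for $3\le n\le\sqrt h$.

| Data | LP | GMM(2,3) of GWX | Best interval valid with $n$ states |
|---|---|---|---|
| Random walk | $\sqrt h$ | $1$ | $\sqrt h$ |
| Fixed stationary root | $1$ | $1$ | $n\sqrt{\log(eh/n^2)/h}$ |

The first row shows that the GMM gain cannot be robust. The reason is visible in the two-state model
$$
(1-L)y_t=\frac{1-(\phi-\kappa_T)L}{1-\phi L}\,u_t,\qquad\phi=e^{-5/(4h)},\quad\kappa_T=O\big((hT)^{-1/2}\big). \tag{3}
$$
It cannot be consistently distinguished from a random walk, yet it moves $\theta_h$ by order $\sqrt{h/T}$. By Theorem 3(ii), the worst-case asymptotic coverage of the nominal 90% GMM(2,3) Wald interval is at most 0.54 at $h=12$ and at most 0.34 at $h=36$.

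This is consistent with Theorem 2 of GWX. That theorem requires the extra autoregressive and moving-average coefficients to vanish, whereas in (3) they only nearly cancel.

## 4. Uniform inference

**Assumption 1 (Innovations).** With $\mathcal F_t=\sigma(u_1,\dots,u_t)$, we have $\mathbb E[u_t\mid\mathcal F_{t-1}]=0$ and $\mathbb E[u_tu_t'\mid\mathcal F_{t-1}]=\Sigma$. For fixed constants $\mu_r$, we have $\lambda_{\min}(\Sigma)\ge1/\mu_2$ and $\mathbb E[\|u_t\|^r\mid\mathcal F_{t-1}]\le\mu_r$ for every integer $r\ge2$.

**Assumption 2 (Order and horizon).** $K$ is fixed. The integers $n=n_T\ge1$ and $h=h_T\ge1$ satisfy $n^8h\le T^{1-c_0}$ for some fixed $c_0>0$.

Let $\mathcal P_n$ be the set of admissible $n$-state models satisfying Assumption 1. An interval is *valid* if
$$
\liminf_{T\to\infty}\inf_{P\in\mathcal P_n}P(\theta_h\in{\rm CI})\ge1-\alpha.
$$

**Theorem 1 (Uniform inference).** *Under Assumption 2, the following hold uniformly over $\mathcal P_n$.*

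*(i) $(T/\tilde V_h^{\rm LP})^{1/2}(\hat\theta_h-\theta_h)\to_dN(0,1)$ and $\tilde V_h^{\rm LP}/V_h^{\rm LP}\to_p1$.*

*(ii) ${\rm CI}^{\rm TH}$ is valid.*

*(iii) With probability tending to one, $|{\rm CI}^{\rm TH}|\le(96/\alpha)\{V_{2h-1}(n^2/h)/T\}^{1/2}$.*

No rank, identification or root-separation condition is needed. The proof never shows that the fitted parameters converge. It uses only the fact that $\tilde u-u$ is the output of a non-explosive filter with $2n$ states.

## 5. Efficiency under VARMA misspecification

Suppose the data come from a model $P_0\in\mathcal P_d$, for example the researcher's VAR, while coverage is required over $\mathcal P_n$. Write $m=n-d$ for the number of spare states. Both $P_0$ and $d\ge1$ may vary with $T$. In this section $V_h$ is evaluated at $P_0$.

### 5.1. The optimal length

**Theorem 2 (Efficiency–robustness frontier).** *Let Assumption 2 hold and let $m\ge2$.*

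*(i) For every $\varepsilon>0$ there is $c_\varepsilon>0$, depending only on $\varepsilon$, such that every valid interval satisfies, at every $P_0$ with i.i.d. Gaussian innovations,*
$$
\liminf_{T\to\infty}P_0\Big(|{\rm CI}|\ge c_\varepsilon\sqrt{V_h(m^2/h)/T}\Big)\ge1-2\alpha-\varepsilon .
$$

*(ii) ${\rm CI}^\star$ is valid, and at every $P_0$,*
$$
P_0\Big(|{\rm CI}^\star|\le C_{d,\alpha}\sqrt{V_h(m^2/h)/T}\Big)\to1,
$$
*where $C_{d,\alpha}$ depends only on $d$ and $\alpha$.*

The bounds match at each model, which is stronger than matching in the worst case. The interval does not use $d$. By concavity, replacing $m$ with $n$ changes only the dependence of the constants on $d$.

Lemma 1 gives $V_h(1/h)\ge c_d\sum_{h/2\le j<h}\|b_j\|^2$ for $h\ge4d$. Hence LP is rate optimal whenever the later half of the responses carries a fixed share of $V_h^{\rm LP}$, as it does when shocks have permanent effects on the outcome.

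### 5.2. Exact constants

**Theorem 3 (Exact efficiency of LP).** *Let Assumption 2 hold and let $P_0$ have i.i.d. Gaussian innovations. Suppose an interval satisfies $P_0\big(|{\rm CI}|\le2\chi\sqrt{V_h^{\rm LP}/T}\big)\to1$ for a constant $\chi$.*

*(i) If $V_h(p_T)/V_h^{\rm LP}\to1$ for some $p_T=o(m^2/h)$, then*
$$
\limsup_{T\to\infty}\inf_{P\in\mathcal P_n}P(\theta_h\in{\rm CI})\le2\Phi(\chi)-1 .
$$

*(ii) If $P_0$ is a scalar random walk and $n\ge2$, the same limit is at most $2\Phi(\chi/0.9)-1$.*

In case (i), validity forces $\chi\ge z_{1-\alpha/2}$, the value attained by ${\rm CI}^{\rm LP}$. Taking $p_T=1$ shows that this case covers **every** Gaussian $P_0$ once $m/\sqrt h\to\infty$. An unrestricted perturbation of the first $h$ responses would need $h$ spare states, so far fewer suffice. At a random walk, Proposition 2 shows that $m\to\infty$ at any rate is enough.

## 6. Conclusion

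Whether local projections can be robustly improved depends on $n^2/h$ and on how concentrated the spectrum of the LP error is. With persistent outcomes or many omitted states, their width is unavoidable up to a constant. With transitory responses, few states and long horizons, eigenvalue thresholding achieves the largest possible order of improvement.

Several limits should be noted. The constants in Theorem 2 are not sharp, and finite-sample performance has not been studied. The first step is a nonconvex least-squares problem. Conditional heteroskedasticity and estimated impact vectors are not covered by the upper bounds, although the lower bounds apply to any class containing $\mathcal P_n$.

## Appendix A. The frontier function and the AR(1) example

For a vector function $g$ on the unit circle, let
$$
\mathcal N_p(g)=\sup_{\mathbb P(\mathcal A)\le p}\big\{\mathbb E[\|g(e^{iU})\|^2Z^21_{\mathcal A}]\big\}^{1/2}.
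$$
This is a rotation-invariant norm, bounded by the $L^2$ norm, and $V_h(p)^{1/2}=\mathcal N_p(\sum_{j<h}b_jz^j)$. We also use
$$
\mathbb E[Z^21\{|Z|>2y\}]\le e^{-y^2}\mathbb E[Z^2e^{Z^2/4}]\le3e^{-y^2},\qquad y\ge0. \tag{A.1}
$$

**Lemma 1.** *(i) If $p\ge1/h$, then $M_h^2\le8\pi hV_h(p)$.*

*(ii) In an admissible $d$-state model with $h\ge4d$, we have $\|b_j\|\le C_dM_h/h$ for $\lfloor h/4\rfloor\le j\le2h$. Consequently $V_{2h-1}(p)\le C_dV_h(p)$ for $p\ge1/h$.*

Part (ii) is a finite-window relative of the coefficient bound in Spijker (1991).

*Proof.* (i) By Bernstein's inequality for polynomials, $f_h^{1/2}\ge M_h/2$ on an arc of length $1/h$. In (2), take $\mathcal A$ to be the event that $U$ lies in this arc.

(ii) Let $x_j=a'b_j$ for a real unit vector $a$, and let $k=\lfloor h/4\rfloor\ge h/8$. For $k\le j\le h-k$, the matrix $(x_{j+r-s})_{r,s\le k}$ has rank at most $d$, spectral norm at most $M_h$, and trace $kx_j$. Hence $|x_j|\le dM_h/k$.

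Now let $l=\lfloor h/(2d)\rfloor\ge h/(4d)$. The eigenvalues of $A^l$ lie in the closed unit disc, so the Cayley–Hamilton theorem gives
$$
|x_j|\le2^d\max_{1\le r\le d}|x_{j-rl}|,\qquad j>h-k.
$$
All indices on the right exceed $k$. Extending the range by $l$ at a time, we reach $2h$ in at most $5d$ steps. This proves the first claim. It follows that
$$
V_{2h-1}(p)^{1/2}\le V_h(p)^{1/2}+\Big(\sum_{h\le j<2h}\|b_j\|^2\Big)^{1/2}\le V_h(p)^{1/2}+C_dM_h/\sqrt h,
$$
and (i) completes the proof. ∎

*Proof of Proposition 2.* A frequency shift reduces the problem to $\rho\ge0$. Then $M_h=f_h(0)^{1/2}\asymp\tau$, $V_h^{\rm LP}\asymp\tau$ and $\sum_{j<h}j\rho^j\le\tau^2$. So $f_h\ge c\tau^2$ on an arc of probability $c/\tau$, for some $c\le1$. Intersecting this event with a two-sided tail of $Z$ of probability $x$ gives the lower bound.

For the upper bound, assume $x<1$ and split according to whether $Z^2\le4\log(e/x)$. By (A.1),
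$$
V_h(n^2/h)\le4M_h^2(x/\tau)\log(e/x)+3xV_h^{\rm LP}.
$$
Finally, $f_h(\omega)\le C/\omega^2$ on $[-\pi,\pi]$. Its integral outside the centered arc of probability $p$ is thus at most $C/p$, which is $o(\tau)$ when $p\tau\to\infty$. ∎

## Appendix B. Proof of Proposition 1

Since $\theta_{h+k-l}=(\nu_1'FA^{k-1})(A^{h-l}B\nu)$, the matrix $(\theta_{h+k-l})_{k,l\le h}$ has rank at most $n$. On its kernel, the quadratic forms of $S(\hat\theta)$ and $E$ coincide. By Cauchy's interlacing theorem, the numbers of eigenvalues of these two matrices above any given level differ by at most $n$.

Let $\psi(x)=x-\eta_\lambda(x)=-\lambda+\int_{-\lambda}^\lambda1\{x>s\}\,ds$. Integrating over levels gives
$$
|\operatorname{tr}\psi(S(\hat\theta))-\operatorname{tr}\psi(E)|\le2n\lambda.
$$
Combining this with $\operatorname{tr}S(\hat\theta)=h\theta_h+\operatorname{tr}E$ proves the claim. ∎

## Appendix C. Proof of Theorem 1

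An event has *overwhelming probability* if its complement has probability $O(T^{-r})$ for every $r$. Write $X\prec Y$ if, for every $a>0$, $\|X\|\le T^aY$ with overwhelming probability. Both notions are uniform over $\mathcal P_n$ and over suppressed indices, so they survive union bounds over polynomially many events.

For a finite sequence $x$, let
$$
\|x\|_1=\sum_j\|x_j\|,\qquad\|x\|_2^2=\sum_j\|x_j\|^2,\qquad\|x\|_\infty=\sup_\omega\Big\|\sum_jx_je^{ij\omega}\Big\|.
$$
Here $b=(b_0,\dots,b_{H-1})$, so $\|b\|_\infty=M_H$. Put $\gamma=n^{-2}T^{-c_0/8}$. Assumption 2 gives
$$
\sqrt{h/T}\le\gamma^2T^{-c_0/4},\qquad n^2\sqrt{h/T}\le\gamma. \tag{C.1}
$$

The matrix $S(b*x)$ is the Toeplitz matrix with symbol $\varphi_x(\omega)=\operatorname{Re}\{e^{-ih\omega}b(e^{i\omega})'x(e^{i\omega})\}$. Thus, for $v\in\mathbb R^h$,
$$
v'S(b*x)v=\int\varphi_x(\omega)|v(e^{i\omega})|^2,\qquad\|S(b*x)\|_{\rm op}\le\|b\|_\infty\|x\|_\infty. \tag{C.2}
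$$

### C.1. Proof of the theorem

Part (i) follows from Lemma 2 below, because $(b*\xi)_h\sim N(0,V_h^{\rm LP})$.

*Proof of (ii).* Since $\eta_\lambda$ is nondecreasing, Weyl's inequality gives
$$
\|E_1-E_2\|_{\rm op}\le\delta'\quad\Longrightarrow\quad\Lambda_\delta(E_1)\le\Lambda_{\delta+\delta'}(E_2). \tag{C.3}
$$
Let $E^\circ=T^{-1/2}S(b*\xi)$ and $\delta=M_H\sqrt{h/T}/(n^2\log T)$. By Lemma 2, (C.2) and $\|\xi^*\|_\infty\prec\sqrt h$, the following hold with probability tending to one:

- $\delta/2\le\tilde\delta\le2\delta$;
- $\|E-E^\circ\|_{\rm op}\le\delta/4$;
- given the data, $\|E^*-T^{-1/2}S(b*\xi^*)\|_{\rm op}\le\delta/4$ with probability at least $1-1/T$.

On this event, (C.3) yields $\Lambda_0(E)\le\Lambda_{\delta/4}(E^\circ)$ and $\lambda_-\le\hat\lambda\le\lambda_+$. Here $\lambda_-$ is the $(1-\alpha-1/T)$-quantile of $\Lambda_{\delta/4}(E^\circ)$, and $\lambda_+$ is the $(1-\alpha/2)$-quantile of $\Lambda_{3\delta}(E^\circ)$. Both are nonrandom.

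Therefore $\hat\lambda\ge\Lambda_0(E)$ with probability at least $1-\alpha-o(1)$. Since $\tilde\delta>0$, we have $\hat\lambda\in2^{\mathbb Z}$, and so $|\operatorname{tr}\eta_{\hat\lambda}(E)|\le n\hat\lambda$ on that event. Proposition 1 gives coverage.

*Proof of (iii).* Set
$$
\mathbf E=S(b*\xi),\quad\mathcal V=V_H(n^2/h),\quad X=f_H(U)^{1/2}|Z|,\quad x_0=\sqrt{h\mathcal V}/n,\quad\lambda_0=4\sqrt H\,x_0.
$$
Definition (2) forces $\mathbb P(X>x_0)\le n^2/h$, and hence $\mathbb E[X^21\{X>x_0\}]\le\mathcal V$. Since $\mathbb E[Z^21\{|Z|>1\}]>0.8$, we also have
$$
\int f_H1\{f_H>x_0^2\}\le1.25\,\mathcal V. \tag{C.4}
$$

*Few eigenvalues are large.* An orthonormal eigenbasis $v_1,\dots,v_h$ of $\mathbf E$ satisfies $\sum_k|v_k(e^{i\omega})|^2=h$. The variable $\varphi_\xi(\omega)$ is centered normal with variance at most $Hf_H(\omega)$. By (C.2) and Jensen's inequality,
$$
\mathbb E\operatorname{tr}\eta_{\lambda_0/4}(\mathbf E)^2\le h\int\mathbb E\,\eta_{\lambda_0/4}(\varphi_\xi)^2\le hH\,\mathbb E(X-x_0)_+^2\le hH\mathcal V .
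$$
Let $N_0$ count the eigenvalues of $\mathbf E$ that exceed $\lambda_0/2$ in modulus. Each contributes at least $Hx_0^2$ to the trace on the left, so $\mathbb EN_0\le n^2$.

*The thresholded trace is small.* Fix $\lambda\ge\lambda_0$. The function $Y=\operatorname{tr}\eta_\lambda(\mathbf E)$ is odd and Lipschitz in $\xi$, so it has mean zero.

Let $\pi(\omega)$ be the sum of $|v_k(e^{i\omega})|^2$ over eigenvalues of modulus above $\lambda$. Then $0\le\pi\le h$ and $\int\pi\le N_0$. Almost surely no eigenvalue equals $\pm\lambda$, and then
$$
\partial Y/\partial\xi_l=\operatorname{Re}\int e^{i(l-h)\omega}b(e^{i\omega})\pi(\omega).
$$
Bessel's inequality and (C.4) give
$$
\|\nabla Y\|^2\le\int f_H\pi^2\le hx_0^2N_0+1.25\,h^2\mathcal V .
$$
By the Gaussian Poincaré inequality, $\operatorname{Var}Y\le\mathbb E\|\nabla Y\|^2\le2.25\,h^2\mathcal V$.

*Bounding the threshold.* Lemma 1(i) shows that $\delta'=3\sqrt T\delta$ satisfies $n^2\delta'=o(h\sqrt{\mathcal V})$. In particular $\delta'\le\lambda_0/2$ for large $T$, and then $|\operatorname{tr}\eta_\lambda(\mathbf E\pm\delta'I)-Y|\le\delta'N_0$. Thus
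$$
\mathbb E\max_\pm|\operatorname{tr}\eta_\lambda(\mathbf E\pm\delta'I)|\le2h\sqrt{\mathcal V},\qquad\lambda\ge\lambda_0.
$$
Let $\lambda_1$ be the least element of $\sqrt T\,2^{\mathbb Z}$ that is at least $8h\sqrt{\mathcal V}/(\alpha n)$. It exceeds $\lambda_0$. Markov's inequality, summed over $\lambda_1,2\lambda_1,4\lambda_1,\dots$, gives
$$
\mathbb P\{\sqrt T\Lambda_{3\delta}(E^\circ)>\lambda_1\}\le\frac{4h\sqrt{\mathcal V}}{n\lambda_1}\le\frac\alpha2.
$$
So $\sqrt T\lambda_+\le16h\sqrt{\mathcal V}/(\alpha n)$. The length of the interval is $6n\hat\lambda/h$, which proves (iii). ∎

### C.2. Auxiliary lemmas

**Lemma 2 (Gaussian approximation).** *On a suitable probability space, $\sqrt T(\hat\theta-\theta)=b*\zeta$, and there are independent $N(0,I_K)$ vectors $\xi_1,\dots,\xi_H$ such that*
$$
\|\zeta-\xi\|_\infty\prec\gamma\sqrt h,\qquad(b*(\zeta-\xi))_h\prec\gamma(V_h^{\rm LP})^{1/2}. \tag{C.5}
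$$
*Also, $\|\tilde b-b\|_\infty\prec\gamma M_H$ and $\tilde V_h^{\rm LP}/V_h^{\rm LP}-1\prec\gamma$.*

**Lemma 3 (Self-normalized bound).** *Let $\mathcal W$ consist of all scalar sequences $w_t=\mathbf f'X_t$ with $X_{t+1}=\mathbf AX_t+\mathbf Bu_t$. Here $X_1\in\mathbb R^{2n}$, $\mathbf f$ and $\mathbf B$ are arbitrary, and $\mathbf A$ has spectral radius at most one. For $j\ge0$ and $T/2\le t_1\le T-j$, with the convention $0/0=0$,*
$$
\sup_{w\in\mathcal W}\frac{\|\sum_{t\le t_1}w_tu_{t+j}\|}{(\sum_{t\le t_1}w_t^2)^{1/2}}\prec n .
$$

**Lemma 4 (Coupling).** *Let $s_t=\nu'\Sigma^{-1}u_t/(\nu'\Sigma^{-1}\nu)^{1/2}$ and $\zeta_l^\circ=T^{-1/2}\sum_{t\le T_1}\Sigma^{-1/2}u_{t+l}s_t$ for $1\le l\le H$. On a suitable space there is $\xi\sim N(0,I_{KH})$ with $a'(\zeta^\circ-\xi)\prec\gamma\|a\|$ for nonrandom $a$.*

### C.3. Proofs of the auxiliary lemmas

Let $R_j=\sum_{t\le T_1}u_{t+j}u_t'$ and $R_+=(R_1,\dots,R_H)$. Burkholder's inequality bounds the $L^r$ norm of a sum of $k$ martingale differences by $C_r\sqrt k$ times the largest $L^r$ norm of a term. We apply it on a polynomially fine frequency grid, twice in the case of $R_+$. For $t_1\le T$ this gives
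$$
\|(u_t)_{t\le t_1}\|_\infty\prec\sqrt T,\qquad R_0-T_1\Sigma\prec\sqrt T,\qquad\|R_+\|_\infty\prec\sqrt{hT}. \tag{C.6}
$$
In the same way, $\sum_{l\ge1}a_l'R_l\prec\sqrt T\|a\|_2$ for nonrandom $a$.

*Proof of Lemma 3.* Put $N=2n$ and $Q(z)=\det(I-\mathbf Az)$. With zero presample values, the adjugate formula gives
$$
Q(L)w_t=\sum_{k=1}^Np_k'u_{t-k}+c_t,\qquad c_t=0\ \text{ for }t>N. \tag{C.7}
$$
The polynomial $Q$ is a product of $N$ factors $1-z_kz$ with $|z_k|\le1$. On sequences of length at most $T$, therefore, $\|Q(L)\|_{\rm op}\le2^N$ and $\|Q(L)^{-1}\|_{\rm op}\le T^N$.

By homogeneity, assume $\sum_{t\le t_1}w_t^2=1$. Fix $a\in(0,1/2)$. The Gram matrix of $(u_{t-1}',\dots,u_{t-N}')'$ over $N<t\le t_1$ differs from $(t_1-N)I\otimes\Sigma$ by $\prec\sqrt T$ in each entry. So, with overwhelming probability, its eigenvalues exceed one and $\max_t\|u_t\|\le T^a$. On that event, (C.7) bounds every entry of $(Q,p,c)$ by $T^N$.

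This parameter has $(K+2)N$ entries, and on the bounded set just described the map $(Q,p,c)\mapsto w$ is $T^{CN}$-Lipschitz. Hence there is a nonrandom net of size $\exp(CN^2\log T)$ whose sequences $w^\circ$ approximate every such $w$ within $T^{-2}$ in Euclidean norm. Each $w^\circ$ is predictable.

Take a coordinate of $u_t$, set it to zero when it exceeds $T^a$ in modulus, and subtract the conditional mean. Call the result $\bar u_t$. With overwhelming probability it is within $T^{-2}$ of the original coordinate for all $t$. Hoeffding's exponential supermartingale gives
$$
\mathbb P\Big(\Big|\sum_{t\le t_1}w_t^\circ\bar u_{t+j}\Big|>NT^{2a},\ \sum_{t\le t_1}(w_t^\circ)^2\le4\Big)\le2\exp(-N^2T^{2a}/8).
$$
A union bound over the net completes the proof, since $a$ is arbitrary. ∎

*Proof of Lemma 4.* We use a martingale embedding, in the spirit of Eldan, Mikulincer and Zhai (2020).

Realize $u_t$ as a function of $u_1,\dots,u_{t-1}$ and of the increment of a Brownian motion over $[t-1,t]$. Then $\Sigma^{-1/2}u_t$ is a stochastic integral over that interval. Its bracket $\Omega_t$ has conditional mean $I_K$. By the Burkholder–Davis–Gundy inequality, $\Omega_t$ has bounded conditional moments of every order.

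Set $s_t=0$ outside $[1,T_1]$ and let $\mathbf s_t=(s_{t-1},\dots,s_{t-H})'$. Then $\zeta^\circ$ is the terminal value of a continuous martingale with bracket
$$
\mathbf Q=T^{-1}\sum_{t\le T}\mathbf s_t\mathbf s_t'\otimes\Omega_t .
$$
The matrix $T^{-1}\sum_t\mathbf s_t\mathbf s_t'$ is Toeplitz. By (C.6), its symbol differs from one by $\prec\sqrt{h/T}$.

The martingale $\sum_t\mathbf s_t\mathbf s_t'\otimes(\Omega_t-I)$ has increments of spectral norm $\prec h$. Its predictable variation has spectral norm at most $C\max_t\|\mathbf s_t\|^2\,\|\sum_t\mathbf s_t\mathbf s_t'\|_{\rm op}\prec hT$.

The matrix Freedman inequality (Tropp, 2011) applies to a symmetric $D\times D$ martingale whose increments have spectral norm at most $r$. It states that the probability that the martingale's norm exceeds $x$, while its predictable variation has norm at most $v$, is at most $2D\exp\{-x^2/(2v+2rx/3)\}$.

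Truncate $\|\mathbf s_t\|^2$ at $hT^a$, and truncate and recenter $\Omega_t$ at $T^a$ as in the previous proof. The inequality then yields $\|\mathbf Q-I\|_{\rm op}\prec\sqrt{h/T}$. By (C.1), $\|\mathbf Q-I\|_{\rm op}<\gamma^2$ with overwhelming probability.

Stop the continuous martingale when the largest eigenvalue of its bracket reaches $1+\gamma^2$. Call the stopped value and bracket $\zeta^\dagger$ and $\mathbf Q^\dagger$. With an independent standard normal vector $\bar\xi$, define
$$
\xi=(1+\gamma^2)^{-1/2}\big[\zeta^\dagger+\{(1+\gamma^2)I-\mathbf Q^\dagger\}^{1/2}\bar\xi\,\big].
$$
The bounded exponential martingale gives $\mathbb E\exp(ia'\zeta^\dagger+a'\mathbf Q^\dagger a/2)=1$, so $\xi$ is exactly standard normal. With overwhelming probability, $\zeta^\dagger=\zeta^\circ$ and the added term has conditional covariance at most $2\gamma^2I$. The claim follows. ∎

*Proof of Lemma 2.* Let $w_t=\tilde u_t-u_t=Fx_t-\tilde F\tilde x_t$. This is the output $\mathbf FX_t$ of a system with state $X_t=(x_t',\tilde x_t')'$. Its transition matrix $\mathbf A$ is block triangular with diagonal blocks $A$ and $\tilde A-\tilde B\tilde F$. Each coordinate of $w$ therefore belongs to $\mathcal W$. The transfer function from $u$ to $w$ is
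$$
\Delta(z)=\tilde\Psi(z)^{-1}\Psi(z)-I,\qquad\Psi(z)=\sum_j\Psi_jz^j.
$$
Below, power series are truncated after order $H$.

*Step 1: the residuals.* The fit satisfies $\|w\|_2^2+2\sum_tw_t'u_t\le1$. Lemma 3 then gives $\|w\|_2\prec n$.

*Step 2: the filter.* For $0\le j\le H$, write
$$
w_{t+j}=\sum_{k=1}^j\Delta_ku_{t+j-k}+w_t^{(j)},\qquad w_t^{(j)}=\mathbf F\mathbf A^jX_t.
$$
The coordinates of $w^{(j)}$ also lie in $\mathcal W$. By Parseval's identity and (C.6), their norm over $t\le T_1$ is $\prec n+\sqrt T\|\Delta\|_2$. Lemma 3 gives
$$
\sum_{t\le T_1}w_{t+j}u_t'-\sum_{k=1}^j\Delta_kR_{j-k}\prec n^2+n\sqrt T\|\Delta\|_2. \tag{C.8}
$$

Take Euclidean norms over $j\le H$. By Parseval's identity, the first term on the left has norm $\prec n\sqrt T$. With overwhelming probability, the second has norm at least
$$
\{\lambda_{\min}(R_0)-\|R_+\|_\infty\}\|\Delta\|_2\ge cT\|\Delta\|_2.
$$
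Hence
$$
T\|\Delta\|_2\prec n\sqrt T+n^2\sqrt h+n\sqrt{hT}\,\|\Delta\|_2 .
$$
By (C.1), the last term can be absorbed on the left. So $\|\Delta\|_2\prec n/\sqrt T$, and $\|\Delta\|_1\prec\gamma$.

*Step 3: the estimator.* The right side of (C.8) is now $\prec n^2$. By Lemma 3 and Step 1, so are $\sum_{t\le T_1}u_{t+j}w_t'$ and $\sum_{t\le T_1}w_{t+j}w_t'$. Thus each coefficient of $\tilde R(z)-(I+\Delta(z))R(z)$ is $\prec n^2$.

It follows that
$$
\tilde R(z)\tilde R_0^{-1}\nu=(I+\Delta(z))\{R(z)R_0^{-1}\nu+e(z)\},\qquad e_0=0,\quad\max_l\|e_l\|\prec n^2/T.
$$
Here we used that $(I+\Delta)^{-1}$ has bounded $\|\cdot\|_1$ norm. Since $\tilde\Psi(I+\Delta)=\Psi$, we obtain $\sqrt T(\hat\theta-\theta)=b*\zeta$ with
$$
\zeta_l=\sqrt T(\nu'\Sigma^{-1}\nu)^{-1/2}\Sigma^{-1/2}(R_lR_0^{-1}\nu+e_l).
$$

Now $TR_0^{-1}-\Sigma^{-1}\prec\gamma$, $\sqrt T\|e\|_1\prec\gamma\sqrt h$ and $\sqrt T\|e\|_2\prec\gamma$. With (C.6) and the bound following it, these prove (C.5) with $\zeta^\circ$ in place of $\xi$. Applying Lemma 4 on a frequency grid and to the vector $(b_{h-l})_{l\le h}$ gives (C.5) itself.

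*Step 4: the loadings.* Through order $H-1$, we have $\tilde b(z)'=b(z)'\Pi(z)$, where
$$
\Pi=(\nu'\tilde\Sigma^{-1}\nu/\nu'\Sigma^{-1}\nu)^{1/2}\,\Sigma^{-1/2}(I+\Delta)^{-1}\tilde\Sigma^{1/2},\qquad\|\Pi-I\|_1\prec\gamma.
$$
Young's inequality gives the claim for $\tilde V_h^{\rm LP}$. Truncating a polynomial at order $H-1$ multiplies its supremum norm by at most $C\log T$, which gives the claim for $\tilde b$. ∎

## Appendix D. Proofs of Theorems 2 and 3

### D.1. Local alternatives

Let $P_0$ be Gaussian, and let $\mathbf e$ be the unit vector proportional to $\Sigma^{-1/2}\nu$. For a sequence $a=(a_j)_{j\ge1}$ in $\mathbb R^K$, put
$$
\Delta_a(z)=T^{-1/2}\sum_ja_j\mathbf e'z^j.
$$
Define $P_a$ by feeding $\Sigma^{1/2}(I+\Delta_a(L))\Sigma^{-1/2}u_t$, with zero presample values, into the system of $P_0$. Then, exactly,
$$
\theta_h(P_a)-\theta_h(P_0)=T^{-1/2}\sum_{j=1}^hb_{h-j}'a_j. \tag{D.1}
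$$

Suppose $\Delta_a$ has a stable realization with at most $m$ states and $\|a\|_1<\sqrt T$. Then $P_a\in\mathcal P_n$. Indeed, the cascade and its inverse have block-triangular transition matrices, and $\det(I+\Delta_a)$ has no zero in the closed unit disc.

The standardized $P_0$-residuals $\mathbf z$ are an invertible transformation of the data. Under $P_a$ they have law $N(0,(I+D_a)(I+D_a)')$, where $D_a$ is the strictly lower block-triangular Toeplitz matrix of $\Delta_a$. It satisfies $\|D_a\|\le\|a\|_2$ and $\|D_a\|_{\rm op}\le\|a\|_1/\sqrt T$.

We build $a$ from damped cycles. Fix $J\ge1$ and $\kappa=e^{-J/h}$. For $0\le k<h$, choose a frequency $\omega_k\in[2\pi k/h,2\pi(k+1)/h]$ and a complex unit vector $v_k$. For $\zeta\in\mathbb R^h$, set
$$
a_j(\zeta)=h^{-1/2}\sum_k\zeta_k\operatorname{Re}\{v_k(\kappa e^{i\omega_k})^{j-1}\}.
$$
Each nonzero $\zeta_k$ uses two states. Write $P_\zeta$ and $D_\zeta$ for the resulting objects, and let $L_\zeta=dP_\zeta/dP_0$. Define the matrix $G$ by $\zeta'G\bar\zeta=\operatorname{tr}(D_\zeta D_{\bar\zeta}')$.

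**Lemma 5.** *(i) $\|a(\zeta)\|_2^2\le7\|\zeta\|^2$, and hence $0\preceq G\preceq7I$.*

*(ii) For bounded i.i.d. random vectors $\zeta,\bar\zeta$ and $t\ge0$, $\ \mathbb E\exp(t\zeta'G\bar\zeta)\le\mathbb E\exp(7t\zeta'\bar\zeta)$.*

*(iii) Uniformly over vectors satisfying $\|\zeta\|_1\le Cm\sqrt{\log T}$ and $\|\zeta\|^2\le Cm\log T$, we have $\|a(\zeta)\|_1=o(\sqrt T)$ and*
$$
\mathbb E_0[L_\zeta L_{\bar\zeta}]=\exp\{\zeta'G\bar\zeta+o(1)\}.
$$

*Proof.* (i) Split the frequencies into three groups, each separated by at least $2\pi/h$. For such a group, the large sieve inequality (Montgomery and Vaughan, 1973) states that $\sum_j|\sum_kc_ke^{ij\omega_k}|^2\le2h\sum_k|c_k|^2$, where $j$ runs over any $h$ consecutive integers. Combining the groups and summing over blocks of length $h$ gives the constant $6/(1-e^{-2J})<7$.

(ii) With $\mu=\mathbb E\zeta^{\otimes r}$,
$$
\mathbb E(\zeta'G\bar\zeta)^r=\mu'G^{\otimes r}\mu\le7^r\|\mu\|^2=\mathbb E(7\zeta'\bar\zeta)^r.
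$$
Now sum the exponential series.

(iii) The first claim follows from $\|a(\zeta)\|_1\le2\sqrt h\|\zeta\|_1$. Let $\Gamma_\zeta=D_\zeta+D_\zeta'+D_\zeta D_\zeta'$. Gaussian integration gives
$$
\mathbb E_0[L_\zeta L_{\bar\zeta}]=\det(I-\Gamma_\zeta\Gamma_{\bar\zeta})^{-1/2}.
$$
Its logarithm is $\frac12\operatorname{tr}(\Gamma_\zeta\Gamma_{\bar\zeta})+O(\|\Gamma_\zeta\Gamma_{\bar\zeta}\|^2)$. Since $\operatorname{tr}(D_\zeta D_{\bar\zeta})=0$, this differs from $\zeta'G\bar\zeta$ by
$$
O\big(\max\|D\|_{\rm op}\cdot\max\|D\|^2\big)=O\big(m^2\sqrt{h/T}\log^{3/2}T\big)=o(1),
$$
where the maxima are over $D\in\{D_\zeta,D_{\bar\zeta}\}$. ∎

Throughout the rest of this appendix, $g(z)=\sum_{j<h}g_jz^j$ with $g_j=b_{h-1-j}$. Thus $\|g(e^{i\omega})\|^2=f_h(\omega)$.

### D.2. Proof of Theorem 2

*Proof of (ii).* Validity follows from Theorem 1, since the choice between the two intervals is nonrandom. If $h\le4n^2$, concavity gives $V_h^{\rm LP}\le4V_h(n^2/h)$. Otherwise $h\ge4d$, and we apply Theorem 1(iii) and Lemma 1(ii). Finally, $V_h(n^2/h)\le(n/m)^2V_h(m^2/h)$ and $n/m\le1+d/2$.

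*Proof of (i).* Take $J=1$. Let $\omega_k$ maximize $\|g(\kappa e^{i\omega})\|$ over the $k$th cell, and denote the maximum by $\sqrt h\,\sigma_k>0$. Choose $v_k$ so that $g(\kappa e^{i\omega_k})'v_k=\sqrt h\,\sigma_k$. Then (D.1) equals $T^{-1/2}\sum_k\sigma_k\zeta_k$.

*Step 1: a discrete form of the frontier.* If $h\le m^2$, set $\lambda=0$. Otherwise let $\lambda>0$ solve $\sum_ke^{-\lambda^2/\sigma_k^2}=m^2$. Define
$$
q_k=e^{-\lambda^2/\sigma_k^2},\qquad r_k^2=\sigma_k^2+\lambda^2,\qquad W^2=\sum_kq_kr_k^2 .
$$
Then $\sum_kq_k\le m^2$ and $m^2\lambda^2\le W^2$. Also $r_k^2\le3W^2$, because either $q_k\ge1/e$ or $r_k^2\le2\lambda^2$.

With $\mathsf P_\kappa$ the Poisson kernel, comparison of coefficients shows that
$$
g(z)=\kappa^{1-h}\int g(\kappa e^{i\omega}z)\,e^{-i(h-1)\omega}\,\mathsf P_\kappa(\omega).
$$
As $\mathcal N_p$ is a rotation-invariant norm, $\mathcal N_p(g)\le e\,\mathcal N_p(g(\kappa\,\cdot))$. On cell $k$, split according to whether $\sigma_k|Z|\le2\lambda$ and use (A.1). This gives
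$$
V_h(m^2/h)\le e^2\Big(4m^2\lambda^2+3\sum_k\sigma_k^2q_k\Big)\le7e^2W^2. \tag{D.2}
$$

*Step 2: the prior.* Set $\zeta_k=0$ when $q_k<1/(6h)$. These indices account for at most half of $W^2$.

For the other indices, put $c_1=1/200$ and $t_k=r_k/(\sqrt7\sigma_k)$. Let $I_k$ be independent Bernoulli variables with means $\pi_k=c_1q_kr_k/W$, and set $\zeta_k=t_kI_k$. Then $7t_k^2=\log(e/q_k)\le\log(6eh)$. For an independent copy $\bar\zeta$,
$$
\mathbb Ee^{7\zeta'\bar\zeta}\le\exp\Big(\sum_k\pi_k^2\,e/q_k\Big)\le\exp(ec_1^2)\le2. \tag{D.3}
$$

Let $Y=\sum_kr_kI_k$. Then $c_1W/2\le\mathbb EY\le c_1W$ and $\mathbb EY^2\le2W\,\mathbb EY$. The Paley–Zygmund inequality gives $\mathbb P(Y\ge c_1W/4)\ge c_1/16$.

Next let $N=\sum_kI_k$. By Cauchy–Schwarz, $\sum_k\pi_k\le c_1m$, so $\mathbb E[N(N-1)]\le c_1^2m^2$. Since $N>m/2$ implies $N(N-1)\ge m^2/6$, we get $\mathbb P(N>m/2)\le6c_1^2$.

The event $\{Y\ge c_1W/4,\ N\le m/2\}$ therefore has probability at least $c_2=c_1/32$. Condition the prior on this event, and multiply $\zeta$ by a constant $s\in(0,1]$. For large $T$, every resulting model lies in $\mathcal P_n$ and raises $\theta_h$ by at least
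$$
\ell=\frac{sc_1W}{4\sqrt{7T}}.
$$

*Step 3: the mixture is close to $P_0$.* Let $\bar L$ be the likelihood ratio of the mixture. Apply Lemma 5(ii)–(iii) to the conditioned prior, and then use Jensen's inequality and (D.3). This gives
$$
\mathbb E_0\bar L^2\le(1+o(1))(2/c_2^2)^{s^2}.
$$
Choose $s$, depending only on $\varepsilon$, so that the total variation distance from $P_0$ is eventually at most $\varepsilon$.

Under the mixture, a valid interval contains a point at or above $\theta_h(P_0)+\ell$ with probability at least $1-\alpha-o(1)$. Under $P_0$, it therefore contains both such a point and $\theta_h(P_0)$ with probability at least $1-2\alpha-\varepsilon-o(1)$. Inequality (D.2) completes the proof. ∎

### D.3. Proof of Theorem 3

*Step 1: a one-dimensional experiment.* Suppose $a=a_T$ satisfies
$$
\sum_{j\le h}b_{h-j}'a_j=(1+o(1))(V_h^{\rm LP})^{1/2},\qquad\limsup\|a\|_2^2\le\bar I,\qquad\|a\|_1=o(\sqrt T). \tag{D.4}
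$$
Pass to a subsequence along which $\|D_a\|^2\to\mathcal I\le\bar I$. Cauchy–Schwarz gives $\mathcal I\ge1$. For fixed $s$, expanding the inverse yields
$$
\log\frac{dP_{sa}}{dP_0}=\tfrac12\|\mathbf z\|^2-\tfrac12\|(I+sD_a)^{-1}\mathbf z\|^2=s\,\mathbf z'D_a\mathbf z-\tfrac12s^2\mathcal I+o_p(1).
$$
Here we used $\|D_a\|_{\rm op}\to0$ and $\operatorname{tr}D_a=\operatorname{tr}D_a^2=0$. These facts also give $\mathbf z'D_a\mathbf z\to_dN(0,\mathcal I)$.

The family is thus locally asymptotically normal. The local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5) states that any estimator $\hat s$ satisfies, for $x>0$,
$$
\sup_{\mathcal S\text{ finite}}\liminf_{T\to\infty}\max_{s\in\mathcal S}P_{sa}(|\hat s-s|>x)\ge2\Phi(-x\sqrt{\mathcal I}). \tag{D.5}
$$

Suppose further that each $P_{sa}$ is within $o(1)$ in total variation of a mixture of models in $\mathcal P_n$, all of which shift $\theta_h$ by $(s+o(1))(V_h^{\rm LP}/T)^{1/2}$, uniformly. Let $\hat s$ be the midpoint of ${\rm CI}$, centered at $\theta_h(P_0)$ and divided by $(V_h^{\rm LP}/T)^{1/2}$.

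By contiguity, the assumed length bound holds under these mixtures with probability tending to one. When it holds, coverage implies $|\hat s-s|\le\chi+o(1)$. Applying (D.5) with $x\downarrow\chi$ bounds the limiting worst-case coverage by $2\Phi(\chi\sqrt{\bar I})-1$.

*Step 2: part (ii).* Here we may take $\nu=1$, so $b_j=1$. Let $\phi=e^{-5/(4h)}$ and
$$
a_j=\sqrt h\,\frac{(1-\phi)\phi^{j-1}}{1-\phi^h}.
$$
This uses one state, so $P_{sa}$ itself lies in $\mathcal P_2$ for large $T$. Since $(1+\phi)/(1-\phi)=\coth(5/(8h))\ge8h/5$,
$$
\|a\|_2^{-2}\ge\tfrac85(1-e^{-5/4})^2>0.81 .
$$
Thus (D.4) holds with $\bar I=1/0.81$, which proves (ii).

*Step 3: a direction for part (i).* Fix $J\ge1$. Constants may now depend on $J$ and $s$. Let $\omega_k=2\pi k/h$, $\bar g=g/(V_h^{\rm LP})^{1/2}$ and
$$
\mathbf y_k=h^{-1/2}\sum_{j<h}\kappa^{-j}\bar g_je^{-ij\omega_k},\qquad\text{so that}\quad\|\mathbf y\|_2\le e^J.
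$$
By Fourier inversion, the sequence $h^{-1/2}\operatorname{Re}\sum_k\mathbf y_k(\kappa e^{i\omega_k})^{j-1}$ equals $\bar g_{j-1}$ for $j\le h$. It then repeats every $h$ periods, damped by $e^{-J}$. Its squared norm is $\bar I=(1-e^{-2J})^{-1}$.

We claim that $\mathbf y=\mathbf y^{(1)}+\mathbf y^{(2)}$ with $\|\mathbf y^{(1)}\|_1=o(m)$ and $\|\mathbf y^{(2)}\|_2=o(1)$. Let $\mathcal A$ attain $V_h(p_T)$, and put $\varpi(U)=\mathbb E[Z^21_{\mathcal A}\mid U]\in[0,1]$. Then
$$
\int\|\bar g\|\varpi\le\sqrt{3p_T},\qquad\int\|\bar g\|^2(1-\varpi)^2\le1-V_h(p_T)/V_h^{\rm LP}\to0 .
$$

Let $\mathcal K$ be the kernel whose $j$th Fourier coefficient is $\kappa^{-j}$ times a trapezoid that equals one on $[0,h]$ and vanishes outside $[-h,2h]$. These coefficients have Euclidean norm $O(\sqrt h)$, and their differences have norm $O(1/\sqrt h)$. Cauchy–Schwarz on $|\omega|\le1/h$ and on its complement gives $\int|\mathcal K|\le C$.

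We have $\mathbf y_k=h^{-1/2}(\mathcal K*\bar g)(-\omega_k)$. A trigonometric polynomial $R$ of degree at most $2h$ obeys the Marcinkiewicz–Zygmund inequality $\sum_k\|R(\omega_k)\|^q\le Ch\int\|R\|^q$ for $q=1,2$. Apply it with $q=1$ to $\mathcal K*(\bar g\varpi)$ and with $q=2$ to $\mathcal K*(\bar g(1-\varpi))$. Since $\sqrt{hp_T}=o(m)$, the claim follows.

Write $\mathbf y_k^{(1)}=x_kv_k$, with $x_k\ge0$ and $v_k$ a unit vector. Then $\|x\|=O(1)$ and $\|x\|_1=o(m)$. By Lemma 5(i) and (iii), $a=a(x)$ satisfies (D.4).

*Step 4: sparsification.* We round the small coordinates at random, as in Maurey's empirical method. Let $t=(\|x\|_1/m)^{1/2}\to0$. If $x_k\ge t$, set $\zeta_k=sx_k$. Otherwise, independently across $k$, set $\zeta_k=st$ with probability $x_k/t$ and $\zeta_k=0$ with the remaining probability.

Then $\mathbb E\zeta=sx$ and $\operatorname{Var}\zeta_k\le s^2t\min(x_k,t)$. The expected number of nonzero coordinates is at most $\|x\|_1/t=o(m)$. By Lemma 5(i), the shift (D.1) has variance $O(t^2V_h^{\rm LP}/T)$. So, with prior probability tending to one, $P_\zeta\in\mathcal P_n$ and the shift has the size required in Step 1.

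Since $\|G\|_{\rm op}\le7$,
$$
\operatorname{Var}(\zeta'G\bar\zeta)\le C\max_k\operatorname{Var}\zeta_k+C\sum_k(\operatorname{Var}\zeta_k)^2=O(t^2).
$$
Hence $\zeta'G\bar\zeta\to_ps^2\mathcal I$, and similarly $\zeta'G(sx)\to_ps^2\mathcal I$. The variables $e^{\zeta'G\bar\zeta}$ are uniformly integrable, because Lemma 5(ii) gives
$$
\mathbb Ee^{2\zeta'G\bar\zeta}\le\exp\big\{14s^2\|x\|^2+\|x\|^2t^{-2}(e^{14s^2t^2}-1)\big\}=O(1).
$$

Condition the prior on the high-probability event above, and let $\bar L$ be the likelihood ratio of the mixture. By Lemma 5(iii), $\mathbb E_0\bar L^2$ and $\mathbb E_0L_{sx}^2$ both tend to $e^{s^2\mathcal I}$. By the same lemma and Fatou's lemma, $\liminf\mathbb E_0[\bar LL_{sx}]\ge e^{s^2\mathcal I}$. Therefore $\mathbb E_0(\bar L-L_{sx})^2\to0$.

Step 1 now bounds the limiting worst-case coverage by $2\Phi\big(\chi/\sqrt{1-e^{-2J}}\big)-1$. Letting $J\to\infty$ proves (i). ∎
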